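\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumptionS}{Assumption A.S}
\newtheorem*{assumptionM}{Assumption A.M}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\tmix}{\tau_{\operatorname{mix}}}
\newcommand{\Ot}{\widetilde{\mathcal O}}

\title{Mixing of Metropolis-Adjusted Markov Chains via Killed Kernels:\\
A Short Proof in the High Acceptance Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

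\begin{abstract}
We give a short proof of the mixing time bound of Bou-Rabee and Oberd\"orster for
Metropolis-adjusted Markov chains in the high acceptance regime, with the same constants.
The proof replaces their coupled chain by a one-step inequality for a function of two
points, built from the kernel killed outside a domain. As an application, we give a short
derivation of their guarantee for the Metropolis-adjusted kinetic Langevin algorithm, with
a better dependence on the condition number from starts of moderate energy.
\end{abstract}

\section{Introduction}

Gradient-based Markov chain Monte Carlo methods usually come in pairs: an \emph{unadjusted}
kernel $\pi^u$, which discretizes a measure-preserving dynamics and is biased, and an
\emph{adjusted} kernel $\pi$, in which a Metropolis filter removes the bias. Mixing of
$\pi^u$ can often be shown by bringing two copies close with a contractive coupling and then
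merging them in one shot \cite{RR02,MS10,Mon21}. The filter breaks this argument, since one
copy may accept while the other rejects. This raises the question:
\emph{when do local coupling estimates for $\pi^u$ bound the mixing time of $\pi$?}

Bou-Rabee and Oberd\"orster \cite[Theorem~1]{BO} showed that they do if rejections are rare
over an epoch of steps and the chain is unlikely to leave the domain $D$ where the estimates
hold. Their theorem needs neither reversibility nor a warm start, and it has since been
adapted to the No-U-Turn sampler \cite{BO-NUTS,Ob25}. Its proof runs two adjusted and two
unadjusted chains on one probability space, switches between two faithful couplings on a
schedule, and conditions on the joint past at the start of each epoch, while keeping track
of all acceptance and exit events.

In this note we prove the theorem without constructing a coupled chain. Let $Q$ be the kernel
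$\pi$ killed outside $D$, fix a set $B$, and consider
\[
 g_n(x,y)\ =\ \bigl(Q^n(x,B)+Q^n(y,B^c)-1\bigr)^+\;.
\]
The point of testing one start against $B$ and the other against $B^c$ is that lost mass can
only lower $g_n$. Thus $g_n$ vanishes on the diagonal and, for $n\ge1$, as soon as one
argument lies outside $D$. The first fact takes the place of faithfulness. The second turns
any upper bound on $D\times D$ into a global one, so that local hypotheses can be iterated as
if they were global. What remains is a short induction on a single inequality.

The theorem is restated as Theorem~\ref{thm:mix} and proved in full in \S\ref{sec:main}.
The rest of the note concerns the second theorem of \cite{BO}, on the Metropolis-adjusted
kinetic Langevin algorithm (MAKLA). In \S\ref{sec:MAKLA} we state a sharper form of it, and
in \S\ref{sec:ingredients} we prove the four estimates it needs. No result of \cite{BO} is
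used anywhere.

\subsection*{Complementary Literature}

The hypotheses of Theorem~\ref{thm:mix}, the division into epochs, and the idea of paying for
rejections by a union bound are all from \cite{BO}. Localization by exit probabilities goes
back at least to \cite{BH13,Eb14}. The closest later work is by Oberd\"orster \cite{Ob26a},
who gives a short coupling proof that a total variation bound between transitions from any
two points of $D$ yields mixing up to exit from $D$. That result takes the total variation
bound as its hypothesis, and the bound can fail under the assumptions of
Theorem~\ref{thm:mix}; see Remark~\ref{rmk:killing}.

Our argument draws on classical ideas. Without killing, the supremum of $g_n$ over $x,y,B$ is
Dobrushin's ergodicity coefficient of $\pi^n$ \cite{Do56}. Comparing two test functions
through a coupling is the easy half of Kantorovich duality, and contraction is treated at the
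level of functions in \cite{Ol09,HM11}. Bounding a function of two points by a modulus of
their distance is the doubling of variables used for viscosity solutions \cite{IL90,PP13}.
What we add is the observation that $g_n$, formed from the killed kernel, absorbs the
localization. Sources for the MAKLA estimates are given in \S\ref{sec:ingredients}.

\section{Main Result}\label{sec:main}

Let $(S,\dist)$ be a Polish space and let $\pi^u,\pi$ be Markov kernels on $S$, where $\pi$
has invariant distribution $\mu$. As in \cite{BO}, a step $X\sim\pi(x,\cdot)$ has the form
\begin{equation}\label{eq:step}
 X\ =\ \Phi(x)\,\ind_{A(x)}+\Psi(x)\,\ind_{A(x)^c}\;,\qquad \Phi(x)\sim\pi^u(x,\cdot)\;,
\end{equation}
where $A(x)$ is the event that the proposal $\Phi(x)$ is accepted and $\Psi(x)$ is the move
made otherwise. We write $\PP_\eta$ for the law of the adjusted chain $(X_n)$ started in
$\eta$, and
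\[
 \tmix(\eps,\nu)\ =\ \inf\bigl\{n\ge0:\|\nu\pi^n-\mu\|_{\TV}\le\eps\bigr\}\;,\qquad
 \|\eta-\tilde\eta\|_{\TV}\ =\ \sup\nolimits_B\bigl(\eta(B)-\tilde\eta(B)\bigr)\;.
\]

\subsection{The High Acceptance Assumption}

The following is Assumption A.S of \cite{BO}, except that the couplings need not be faithful.
An epoch is understood to contain at least one step.

\begin{assumptionS}
Let $\eps\in(0,1)$, let $\nu$ be an initial distribution, and let $D\subseteq S$ be a Borel
set of diameter at most $R$. There are $\rho,C_{Reg}>0$ such that:
\begin{itemize}
\item[(i)] For all $x,y\in D$, some coupling $(X^u,Y^u)$ of $\pi^u(x,\cdot)$ and
$\pi^u(y,\cdot)$ satisfies
\[ \E\,\dist(X^u,Y^u)\ \le\ (1-\rho)\,\dist(x,y)\;. \]
\item[(ii)] For all $x,y\in D$, some coupling $(X^u,Y^u)$ of the same two laws satisfies
\[ \PP(X^u\ne Y^u)\ \le\ C_{Reg}\,\dist(x,y)\;. \]
\item[(iii)] The epoch length $\mathfrak E=\lceil\rho^{-1}\log(3eC_{Reg}R)\rceil+1$ and
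$p=\sup_{x\in D}\PP(A(x)^c)$ satisfy $\mathfrak E\,p\le(3e)^{-1}$.
\item[(iv)] With $\mathfrak H=\mathfrak E\,\lceil\log(2/\eps)\rceil$ and
$T=\inf\{k\ge0:X_k\notin D\}$, both $\PP_\nu(T\le\mathfrak H)$ and $\PP_\mu(T\le\mathfrak H)$
are at most $\eps/4$.
\end{itemize}
\end{assumptionS}

\subsection{Mixing via the Killed Kernel}

\begin{theorem}[{\cite[Theorem~1]{BO}}]\label{thm:mix}
Under Assumption A.S, $\tmix(\eps,\nu)\le\mathfrak H$.
\end{theorem}

\begin{proof}
Let $Q(x,\cdot)=\ind_D(x)\,\pi(x,\cdot)$, fix a Borel set $B$, and put
\[
 g_n(x,y)\ =\ \bigl(Q^n(x,B)+Q^n(y,B^c)-1\bigr)^+\;,\qquad
 s_n\ =\ \sup\nolimits_{S\times S}\,g_n\ \le\ 1\;.
\]
Since $Q^n$ has mass at most one, $g_n$ vanishes on the diagonal and $g_{n+1}$ vanishes off
$D\times D$. For $x,y\in D$, Jensen's inequality gives $g_{n+1}(x,y)\le\E\,g_n(X,Y)$ for every
coupling $(X,Y)$ of $\pi(x,\cdot)$ and $\pi(y,\cdot)$. In particular, $s_n$ is non-increasing.
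Given any coupling $(X^u,Y^u)$ of the two proposals, draw $X$ and $Y$ from the conditional
laws of \eqref{eq:step} given the proposal. Then $\PP\bigl((X,Y)\ne(X^u,Y^u)\bigr)\le2p$, so
\begin{equation}\label{eq:one}
 g_{n+1}(x,y)\ \le\ \E\,g_n(X^u,Y^u)+2p\,s_n\;.
\end{equation}
It follows that, for all $n\ge0$, $j\ge1$ and $x,y\in S$,
\begin{equation}\label{eq:ind}
 g_{n+j}(x,y)\ \le\ s_n\bigl(2pj+C_{Reg}\,e^{-\rho(j-1)}\dist(x,y)\bigr)\;.
\end{equation}
Indeed, only $x,y\in D$ need checking. For $j=1$, use \eqref{eq:one} with the coupling in (ii)
and $g_n(X^u,Y^u)\le s_n\ind_{\{X^u\ne Y^u\}}$. To pass from $j$ to $j+1$, use \eqref{eq:one}
with the coupling in (i) and $s_{n+j}\le s_n$.

By (iii), at $j=\mathfrak E$ the bracket in \eqref{eq:ind} is at most
$2(3e)^{-1}+(3e)^{-1}=e^{-1}$ on $D\times D$. Hence $s_{n+\mathfrak E}\le s_n/e$, and
$s_{\mathfrak H}\le\eps/2$. Finally, $\eta Q^n(\cdot)=\PP_\eta(X_n\in\cdot\,,\,T\ge n)$, so by
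invariance of $\mu$ and (iv),
\[
 \nu\pi^{\mathfrak H}(B)-\mu(B)
 \,=\,\nu\pi^{\mathfrak H}(B)+\mu\pi^{\mathfrak H}(B^c)-1
 \,\le\,\nu Q^{\mathfrak H}(B)+\mu Q^{\mathfrak H}(B^c)-1+\frac\eps2
 \,\le\,s_{\mathfrak H}+\frac\eps2\,\le\,\eps\;.\qedhere
\]
\end{proof}

\begin{remark}[Scope of the Proof]
Each coupling is used for one step from one fixed pair of points. The couplings therefore
need not depend measurably on $(x,y)$, as they must if they are to drive a chain on
$S\times S$.
\end{remark}

\begin{remark}[Role of Killing]\label{rmk:killing}
Assumption A.S does not imply that $\pi^{\mathfrak E}(x,\cdot)$ and
$\pi^{\mathfrak E}(y,\cdot)$ overlap for all $x,y\in D$. Take $S=\{0,1,2\}\subset\R$,
$D=\{0,2\}$ and $\nu=\mu=\delta_0$, and let $\pi=\pi^u$ send $2$ to $1$ and fix $0$ and $1$.
The assumption holds with $\rho=C_{Reg}=1/2$, $R=2$ and $p=0$, yet $\pi^n(0,\cdot)$ and
$\pi^n(2,\cdot)$ are singular for every $n$. So one cannot simply apply the local Dobrushin
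bound of \cite{Ob26a} to $\pi^{\mathfrak E}$ on $D$. Exits within an epoch must be handled as
well, and $g_n$ does this automatically.
\end{remark}

\section{Application to a Non-reversible, Adjusted Markov Chain}\label{sec:MAKLA}

\subsection{The Algorithm}

Let $H(z)=U(x)+|v|^2/2$ for $z=(x,v)\in\R^{2d}$, and let $\mu(dz)\propto e^{-H(z)}dz$. Fix a
friction $\gamma>0$ and a step size $h>0$, and put $a=e^{-\gamma h/2}$ and
$\sigma=(1-a^2)^{1/2}$. With independent $\xi_1,\xi_2\sim\mathcal N(0,I_d)$, the unadjusted
(OABAO) kernel $\pi^u$ moves $z=(x,v)$ to $z'=(x',v')$, where
\begin{equation}\label{eq:OABAO}
\begin{gathered}
 v_1=av+\sigma\xi_1\;,\qquad m=x+\tfrac h2v_1\;,\qquad v_2=v_1-h\nabla U(m)\;,\\
 x'=m+\tfrac h2v_2\;,\qquad v'=av_2+\sigma\xi_2\;.
\end{gathered}
\end{equation}
The MAKLA kernel $\pi$ accepts $z'$ with probability $\min(1,e^{-\Delta H})$, where
$\Delta H=H(x',v_2)-H(x,v_1)$, and otherwise moves to $(x,-av_1+\sigma\xi_2)$. It is standard
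that $\mu\pi=\mu$. The two velocity refreshments preserve $\mu$, and so does the Metropolized
step between them, because $(x,v_1)\mapsto(x',-v_2)$ is a volume-preserving involution and $H$
is even in $v$ \cite{Ti98,BS18}.

\subsection{Assumptions \& Notation}

\begin{assumptionM}
The potential $U\in C^3(\R^d)$ has its minimum $U(0)=0$ at the origin, and
$KI_d\preceq\nabla^2U\preceq LI_d$ with $K>0$. The trilinear form $\nabla^3U$ has operator norm
at most $L_H$ everywhere. Moreover, $\gamma\ge10L^{1/2}$, $\gamma h\le1$, $0<\eps\le1/2$ and
$\nu(e^{H/8})<\infty$.
\end{assumptionM}

These are Assumptions A.1--A.4 of \cite{BO} without their growth conditions on $\nu$ and $1/h$.
We write
\[
 \kappa=\frac LK\;,\qquad N=\frac{\gamma}{Kh}\ \ge\ 100\;,\qquad
 \Lambda=d+\log\nu(e^{H/8})+\log(1/\eps)\;.
\]
The symbol $\lesssim$ hides absolute constants, and $\Ot$ hides factors that are logarithmic
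in $d,K,L,L_H$.

\subsection{Mixing Guarantees for MAKLA}

\begin{theorem}\label{thm:MAKLA}
There is an absolute constant $c\in(0,1]$ such that, if Assumption A.M holds and
\begin{equation}\label{eq:h}
 N h^3\bigl(L_H\Lambda^{3/2}+L^{3/2}\Lambda\bigr)(\log N)^{5/2}\ \le\ c\;,
\end{equation}
then $\tmix(\eps,\nu)\le80\,N\log N\,\log(1/\eps)$.
\end{theorem}

\begin{corollary}[{\cite[Theorem~2]{BO}}]\label{cor:BO}
Suppose Assumption A.M holds and, as in \cite{BO}, $\log(1/h)=\Ot(1)$. Let
$\Lambda_0=\max\bigl(\gamma^2d/K,\,\log\nu(e^{H/8})\bigr)$. There is $\bar h>0$ with
\begin{equation}\label{eq:hbar}
 \bar h^{-1}\ =\ \Ot\Bigl((\gamma/K)^{1/2}\bigl(L_H^{1/2}\Lambda_0^{3/4}
 +L^{3/4}\Lambda_0^{1/2}\bigr)\log(1/\eps)\Bigr)
\end{equation}
such that $\tmix(\eps,\nu)=\Ot\bigl(h^{-1}K^{-1}\gamma\log(1/\eps)\bigr)$ for all $h\le\bar h$.
\end{corollary}

The maximum that appears in \cite[Theorem~2]{BO} equals $\Lambda_0/(\kappa d)$, and
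substituting this turns the threshold stated there into \eqref{eq:hbar}.

\begin{proof}[Proof of Corollary~\ref{cor:BO}]
Since $N\le1/(Kh^2)$, we have $\log N\le\ell$ for some $\ell=\Ot(1)$. So \eqref{eq:h} holds
for $h\le\bar h$, where
$\bar h^{-2}=c^{-1}\ell^{5/2}(\gamma/K)(L_H\Lambda^{3/2}+L^{3/2}\Lambda)$. This satisfies
\eqref{eq:hbar} because $\Lambda\lesssim\Lambda_0\log(1/\eps)$.
\end{proof}

\begin{remark}[Condition Number Dependence]
Let $\gamma=10L^{1/2}$, fix $\eps$, and suppose $\log\nu(e^{H/8})\lesssim d$, as for a point
mass with $H(z)\lesssim d$. The largest step size allowed by \eqref{eq:h} gives
\[
 \tmix(\eps,\nu)\ =\ \Ot\Bigl(\kappa^{3/2}\bigl(L_H^{1/2}(d/L)^{3/4}+d^{1/2}\bigr)\Bigr)\;.
\]
The two terms are smaller than those in \cite{BO} by factors $\kappa^{3/4}$ and $\kappa^{1/2}$.
The gain comes from Lemma~\ref{lem:exit}, and it disappears for initial energies of order
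$\kappa d$. We make no claim of optimality. For a different algorithm, with persistent
uniforms, square-root dependence on $\kappa$ is known from warm or typical starts
\cite{BR26,Ob26b}.
\end{remark}

The change of variables $x\mapsto\gamma x$ turns MAKLA into MAKLA with friction $1$ and
parameters $(\gamma h,\,K/\gamma^2,\,L/\gamma^2,\,L_H/\gamma^3)$. It changes neither $N$,
$\Lambda$ nor \eqref{eq:h}. For the rest of the note we therefore assume A.M with
\begin{equation}\label{eq:units}
 \gamma=1\;,\qquad h\le1\;,\qquad K\le L\le\tfrac1{100}\;,\qquad N=\tfrac1{Kh}\;,\qquad
 \sigma^2=1-e^{-h}\ge\tfrac h2\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:MAKLA}]
We verify Assumption A.S for the norm \eqref{eq:norm} below and the domain $D=\{H\le r\}$,
where $r=500\,\Lambda\log N$. Condition \eqref{eq:h} gives $L_H\le N^2$ and
$d\le\Lambda\le N^2$. By \eqref{eq:equiv} and $U(x)\ge K|x|^2/2$, the diameter of $D$ is at
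most $4(r/K)^{1/2}\le N^3=:R$.
\begin{itemize}
\item By Lemmas~\ref{lem:contr} and~\ref{lem:reg}, (i) and (ii) hold with $\rho=1/(2N)$ and
$C_{Reg}=N^5$. Hence $\mathfrak E\le20N\log N$ and
$\mathfrak H\le80N\log N\log(1/\eps)\le N^5$.
\item By Lemma~\ref{lem:rej},
$\mathfrak E\,p\lesssim N(\log N)\,h^3(L_Hr^{3/2}+L^{3/2}r)\lesssim c$. So (iii) holds if $c$
is small enough.
\item Convexity gives $H(7z/8)\le7H(z)/8$, and so $\mu(e^{H/8})\le(8/7)^{2d}\le e^d$. Thus
$\eta(e^{H/8})\le\eps e^\Lambda$ for both $\eta=\nu$ and $\eta=\mu$. By Lemma~\ref{lem:exit},
$\PP_\eta(T\le\mathfrak H)\le3N^{10+2d}e^{\Lambda-r/32}\,\eps\le\eps/4$, which is (iv).
\end{itemize}
Theorem~\ref{thm:mix} now applies.
\end{proof}

\section{Ingredients of the Proof of Theorem~\ref{thm:MAKLA}}\label{sec:ingredients}

We work under \eqref{eq:units}. We will repeatedly use the following case of the
Cauchy--Schwarz inequality:
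\begin{equation}\label{eq:CS}
 |\alpha_1v+\alpha_2\xi|^2\ \le\ |v|^2+|\xi|^2\qquad\text{if }\alpha_1^2+\alpha_2^2=1\;.
\end{equation}

\subsection{Verifying A.S \textit{(i)}: Contraction}

Contraction of splitting schemes at large friction is well known \cite{Mon21,BO,LPW23}. The
computation becomes short in a discrete version of the coordinates $(x+v/\gamma,v)$ used for
the diffusion in \cite{CCBJ18,DR20}. Let
\begin{equation}\label{eq:norm}
 b=\frac{ha}{1-a^2}\;,\qquad \beta=\frac h2\,\frac{1+a^2}{1-a^2}\;,\qquad
 \|(x,v)\|^2=|x+bv|^2+(\beta/a)^2|v|^2\;.
\end{equation}
Here $b=\frac h2/\sinh\frac h2\le1$ and $1\le\beta=\frac h2\coth\frac h2\le\beta/a\le2$.
Therefore
\begin{equation}\label{eq:equiv}
 |v|\le\|z\|\;,\qquad|x|\le2\|z\|\;,\qquad\|z\|\le|x|+3|v|\;.
\end{equation}

\begin{lemma}\label{lem:contr}
Two steps \eqref{eq:OABAO} from $z$ and $\tilde z$ with the same $\xi_1,\xi_2$ satisfy
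$\|z'-\tilde z'\|\le(1-hK/2)\|z-\tilde z\|$.
\end{lemma}

\begin{proof}
Write $\delta$ for differences between the two steps. Then
$\nabla U(m)-\nabla U(\tilde m)=M\delta m$ for a symmetric matrix $KI_d\preceq M\preceq LI_d$,
and
\[
 \delta m=\delta x+\tfrac{ha}2\delta v\;,\qquad
 \delta x'=\delta x+ha\,\delta v-\tfrac{h^2}2M\delta m\;,\qquad
 \delta v'=a^2\delta v-ahM\delta m\;.
\]
Put $y=\delta x+b\,\delta v$, $w=a\beta\,\delta v$ and $J=h\beta M$, so that
$\|\delta z\|^2=|y|^2+a^{-4}|w|^2$. The identities $ha+a^2b=b$, $\ h/2+ab=\beta$ and
$b-ha/2=a\beta$ give
\[
 \delta m=y-w\;,\qquad y'=y-J(y-w)\;,\qquad w'=a^2\bigl(w-J(y-w)\bigr)\;.
\]
Since $hKI_d\preceq J\preceq\frac h4I_d$, we have $2|J(y-w)|^2\le y\cdot Jy+w\cdot Jw$. Hence
\[
 \|\delta z'\|^2\ =\ |y|^2+|w|^2-2\,y\cdot Jy+2\,w\cdot Jw+2|J(y-w)|^2
 \ \le\ (1-hK)|y|^2+e^h|w|^2\;.
\]
As $e^h=e^{-h}a^{-4}\le(1-hK)a^{-4}$, the right side is at most $(1-hK)\|\delta z\|^2$.
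\end{proof}

\subsection{Verifying A.S \textit{(ii)}: Regularization}

Bounds of this type are proved by couplings in \cite{Mon21,BO,BCS26}. Only $\log C_{Reg}$
enters Theorem~\ref{thm:mix}, so a crude bound on the derivative of the transition density is
enough.

Let $G(m)=2m-\frac{h^2}2\nabla U(m)$. Its derivative $DG$ is symmetric with $DG\succeq I_d$, so
$G$ is a $C^2$ diffeomorphism of $\R^d$. Equation \eqref{eq:OABAO} says that $x+x'=G(m)$, and
thus $z$ and $z'$ determine the noise:
\begin{equation}\label{eq:inv}
 m=G^{-1}(x+x')\;,\qquad\sigma\xi_1=\tfrac2h(m-x)-av\;,\qquad
 \sigma\xi_2=v'-\tfrac{2a}h(x'-m)\;.
\end{equation}
The Jacobian of $(\xi_1,\xi_2)\mapsto z'$ is block triangular, with diagonal blocks
$\frac{h\sigma}2DG(m)$ and $\sigma I_d$. So $\pi^u(z,\cdot)$ has the density
\begin{equation}\label{eq:q}
 q(z,z')\ =\ \frac{\varphi(\xi_1)\,\varphi(\xi_2)}{(h\sigma^2/2)^d\,\det DG(m)}
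 \ \le\ h^{-2d}e^{-(|\xi_1|^2+|\xi_2|^2)/2}\;,
\end{equation}
where $\varphi$ is the standard Gaussian density on $\R^d$.

\begin{lemma}\label{lem:reg}
For all $z,\tilde z$, we have
$\|\pi^u(z,\cdot)-\pi^u(\tilde z,\cdot)\|_{\TV}\le10\,d\,(h^{-3/2}+L_H)\,\|z-\tilde z\|$.
A maximal coupling therefore satisfies A.S (ii) with this constant.
\end{lemma}

\begin{proof}
Fix $z'$ and let $\partial$ be the derivative in $z$ along a vector of norm one. By
\eqref{eq:equiv} and \eqref{eq:inv}, $|\partial m|\le|\partial x|\le2$,
$\ |\partial\xi_1|\le9/(h\sigma)$ and $|\partial\xi_2|\le4/(h\sigma)$. Also
$|\partial\log\det DG(m)|=|\operatorname{tr}(DG^{-1}\partial DG)|\le dL_H$. Hence
\[
 \int|\partial q|\,dz'\ =\ \E\,|\partial\log q|
 \ \le\ \frac{9\,\E|\xi_1|+4\,\E|\xi_2|}{h\sigma}+dL_H\ \le\ 20\,d\,(h^{-3/2}+L_H)\;.
\]
Integrate along the segment from $z$ to $\tilde z$ and divide by two.
\end{proof}

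\subsection{Verifying A.S \textit{(iii)}: Rejection Probability}

The next bound corresponds to the energy error estimate of \cite{BO}. Expanding around the
midpoint $m$ makes the first-order terms cancel exactly. For a related identity for velocity
Verlet, see \cite{BR26}.

\begin{lemma}\label{lem:rej}
For all $z$, we have
$\PP(A(z)^c)\lesssim h^3\bigl(L_H(H(z)+d)^{3/2}+L^{3/2}(H(z)+d)\bigr)$.
\end{lemma}

\begin{proof}
Let $F(u)=U(m+u)-U(m)-\nabla U(m)\cdot u$. Since
$|v_2|^2-|v_1|^2=-h\nabla U(m)\cdot(v_1+v_2)$, we have
$\Delta H=F(\frac h2v_2)-F(-\frac h2v_1)$. Taylor's formula gives
\[
 |\Delta H|\ \le\ \tfrac18Lh^3\,|\nabla U(m)|\,|v_1+v_2|
 +\tfrac1{48}L_Hh^3\bigl(|v_1|^3+|v_2|^3\bigr)\;.
\]
Let $t=(2H(x,v_1))^{1/2}$. Then $|v_1|\le t$ and $|\nabla U(x)|^2\le2LU(x)\le Lt^2$, so
$|\nabla U(m)|\le2L^{1/2}t$ and $|v_2|\le2t$. Thus $|\Delta H|\le h^3(L^{3/2}t^2+L_Ht^3)$.
Now use $\PP(A(z)^c)\le\E|\Delta H|$ and $t^2\le2H(z)+|\xi_1|^2$, which follows from
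\eqref{eq:CS}.
\end{proof}

\subsection{Verifying A.S \textit{(iv)}: Exit Probability}

From a warm start, exits are controlled by invariance and a union bound, as in
\cite{BR26,Ob26b}. From a cold start, \cite{BO} uses a Lyapunov function, which forces the
domain to grow linearly with the time horizon. We observe instead that the first accepted move
produces a warm start, and that before this move the position is frozen.

\begin{lemma}\label{lem:exit}
Let $r>0$ and let $T$ be the first exit time of MAKLA from $D=\{H\le r\}$. For every initial
distribution $\eta$ and every $n\ge1$,
\[
 \PP_\eta(T\le n)\ \le\ 3n^2N^{2d}\,\eta(e^{H/8})\,e^{-r/32}\;.
\]
\end{lemma}

\begin{proof}
Two applications of \eqref{eq:CS} give
$H(z')\le H(z)+\Delta H+(|\xi_1|^2+|\xi_2|^2)/2$. By \eqref{eq:q}, the accepted part of $\pi$
therefore satisfies
\[
 \pi^{\mathrm{acc}}(z,dz')\ =\ q(z,z')\min(1,e^{-\Delta H})\,dz'
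 \ \le\ h^{-2d}e^{H(z)}\,e^{-H(z')}dz'\;.
\]
The measure $e^{-H(z')}dz'$ is invariant under $\pi$, and it gives $D^c$ mass at most
$e^{-r/2}\int e^{-H/2}\le e^{-r/2}(13K^{-1/2})^d$. Since $13h^{-2}K^{-1/2}\le N^2$,
\begin{equation}\label{eq:warm}
 \pi^{\mathrm{acc}}\pi^k(z,D^c)\ \le\ N^{2d}e^{-r/4}\qquad
 \text{for all $k\ge0$, if $H(z)\le r/4$.}
\end{equation}

Let $(Z_j)$ be the MAKLA chain, and let $(\bar Z_j)$ have the same start and noise but always
reject. The position of $\bar Z_j$ is constant. Its velocity is
$(-a^2)^jV_0+(1-a^{4j})^{1/2}\zeta_j$, where $V_0$ is the initial velocity and $\zeta_j$ is a
standard Gaussian vector independent of $Z_0$. By \eqref{eq:CS},
$\E\,e^{H(\bar Z_j)/8}\le(8/7)^{d/2}\eta(e^{H/8})$. Hence
\[
 \PP_\eta\Bigl(\max_{j\le n}H(\bar Z_j)>r/4\Bigr)
 \ \le\ (n+1)\,(8/7)^{d/2}\,\eta(e^{H/8})\,e^{-r/32}\;.
\]
The two chains agree until the first acceptance. So outside this event, $T\le n$ forces the
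existence of $0\le j<k\le n$ such that $H(Z_j)\le r/4$, the move from $Z_j$ is accepted, and
$Z_k\notin D$. By \eqref{eq:warm}, this has probability at most $n^2N^{2d}e^{-r/4}$. Adding the
two bounds and using $\eta(e^{H/8})\ge1$ proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BR26} N.~Bou-Rabee. Persistence pays: square-root condition-number dependence for
Metropolis-adjusted kinetic Langevin Monte Carlo with a non-reversibly updated accept/reject
uniform. arXiv:2610.35781, 2026.

\bibitem{BCS26} N.~Bou-Rabee, S.~Cox and R.~Schieven. On couplings for kinetic Langevin
diffusions. arXiv:2605.31088, 2026.

\bibitem{BH13} N.~Bou-Rabee and M.~Hairer. Nonasymptotic mixing of the MALA algorithm.
\emph{IMA J. Numer. Anal.} 33, 2013.

\bibitem{BO} N.~Bou-Rabee and S.~Oberd\"orster. Mixing of Metropolis-adjusted Markov chains
via couplings: the high acceptance regime. arXiv:2308.04634, 2023.

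\bibitem{BO-NUTS} N.~Bou-Rabee and S.~Oberd\"orster. Mixing of the No-U-Turn Sampler and the
geometry of Gaussian concentration. arXiv:2410.06978, 2024.

\bibitem{BS18} N.~Bou-Rabee and J.~M.~Sanz-Serna. Geometric integrators and the Hamiltonian
Monte Carlo method. \emph{Acta Numer.} 27, 2018.

\bibitem{CCBJ18} X.~Cheng, N.~S.~Chatterji, P.~L.~Bartlett and M.~I.~Jordan. Underdamped
Langevin MCMC: a non-asymptotic analysis. \emph{Conference on Learning Theory}, 2018.

\bibitem{DR20} A.~S.~Dalalyan and L.~Riou-Durand. On sampling from a log-concave density using
kinetic Langevin diffusions. \emph{Bernoulli} 26, 2020.

\bibitem{Do56} R.~L.~Dobrushin. Central limit theorem for nonstationary Markov chains I.
\emph{Theory Probab. Appl.} 1, 1956.

\bibitem{Eb14} A.~Eberle. Error bounds for Metropolis--Hastings algorithms applied to
perturbations of Gaussian measures in high dimensions. \emph{Ann. Appl. Probab.} 24, 2014.

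\bibitem{HM11} M.~Hairer and J.~C.~Mattingly. Yet another look at Harris' ergodic theorem for
Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI},
Birkh\"auser, 2011.

\bibitem{IL90} H.~Ishii and P.-L.~Lions. Viscosity solutions of fully nonlinear second-order
elliptic partial differential equations. \emph{J. Differential Equations} 83, 1990.

\bibitem{LPW23} B.~Leimkuhler, D.~Paulin and P.~A.~Whalley. Contraction and convergence rates
for discretized kinetic Langevin dynamics. arXiv:2302.10684, 2023.

\bibitem{MS10} N.~Madras and D.~Sezer. Quantitative bounds for Markov chain convergence:
Wasserstein and total variation distances. \emph{Bernoulli} 16, 2010.

\bibitem{Mon21} P.~Monmarch\'e. High-dimensional MCMC with a standard splitting scheme for the
underdamped Langevin diffusion. \emph{Electron. J. Stat.} 15, 2021.

\bibitem{Ob25} S.~Oberd\"orster. On accelerated mixing of the No-U-turn Sampler.
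arXiv:2507.13259, 2025.

\bibitem{Ob26a} S.~Oberd\"orster. Local geometric mixing via Dobrushin contraction with
applications to Diffusion Path Monte Carlo and the Proximal Sampler. arXiv:2609.28338, 2026.

\bibitem{Ob26b} S.~Oberd\"orster. High-probability uniform mixing via Dobrushin contraction
and accelerated Hamiltonian Monte Carlo. arXiv:2611.21305, 2026.

\bibitem{Ol09} Y.~Ollivier. Ricci curvature of Markov chains on metric spaces.
\emph{J. Funct. Anal.} 256, 2009.

\bibitem{PP13} A.~Porretta and E.~Priola. Global Lipschitz regularizing effects for linear and
nonlinear parabolic equations. \emph{J. Math. Pures Appl.} 100, 2013.

\bibitem{RR02} G.~O.~Roberts and J.~S.~Rosenthal. One-shot coupling for certain stochastic
recursive sequences. \emph{Stochastic Process. Appl.} 99, 2002.

\bibitem{Ti98} L.~Tierney. A note on Metropolis--Hastings kernels for general state spaces.
\emph{Ann. Appl. Probab.} 8, 1998.

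\end{thebibliography}

\end{document}
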